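\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PES}{\mathrm{PES}}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{A short proof of the effective SPR property for surface diffeomorphisms and three-dimensional vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

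\begin{abstract}
We give a short proof of a theorem of Burguet, Luo and Yang: a measure of large entropy has an explicit part of its mass on points whose stable and unstable manifolds are both long. The effective SPR property follows, with the original thresholds, for $C^\infty$ surface diffeomorphisms and for $C^\infty$ three-dimensional flows without singularities. The proof combines the Ledrappier--Young formula with one elementary lemma on polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

Homoclinic relations between hyperbolic measures are central to the ergodic theory of surface diffeomorphisms. Buzzi--Crovisier--Sarig \cite{BCS1} used them to show that a $C^\infty$ surface diffeomorphism with positive entropy has finitely many ergodic measures of maximal entropy. Such relations are easy to produce from long invariant manifolds, but the lengths supplied by Pesin theory depend on the measure.

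Strong positive recurrence (SPR) removes this dependence: it asks that one Pesin block carry a definite mass for all ergodic measures of nearly maximal entropy. It was proved for smooth surface diffeomorphisms in \cite{BCS3}, using the continuity of Lyapunov exponents from \cite{BCS2}. Luo--Yang \cite{LuY} obtained long unstable manifolds on a set of definite mass, and Burguet--Luo--Yang \cite{BLY} then proved an effective and perturbative SPR property by a direct entropy estimate. More recently, SPR has been established under entropy gap conditions in higher dimensions \cite{BLT} and for non-invertible maps \cite{DL}. These two works go through continuity of exponents and higher-dimensional reparametrization lemmas.

This paper gives a simpler proof of the theorems of \cite{BLY}. We keep the strategy of that paper, which has its origin in \cite{BCS2,Bur24}: an unstable curve creates entropy at rate about $\htop$ while it is long, and at a prescribed rate $\chi$ the rest of the time. The argument differs in three ways.
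\begin{itemize}
\item We control only the ordinary $C^r$ size of a curve, and never bound its higher derivatives by its speed. So we need neither Burguet's reparametrization lemma \cite{Bur12,Bur24} nor a classification of orbits by their sequences of derivatives. They are replaced by one observation: the points where a curve has very small speed can be covered by few pieces which stay small for a long time.
\item We choose the length at which a curve counts as long \emph{after} the time step $q$. Each step then has just two possible costs, about $e^{q\htop}$ and $e^{q\chi}$. There is no need to group good times into intervals, or to use the red Bowen balls of \cite{BLY}.
\item We bound a Hausdorff dimension on one unstable curve. This avoids counting atoms of dynamical partitions and passing to ergodic components of an iterate.
\end{itemize}
The core of the proof is in Sections \ref{S:rep} and \ref{S:key}. Besides standard ergodic theory, it uses only Theorem \ref{T:LY}, which is due to Pesin and Ledrappier--Young. As in the main theorems of \cite{BLY}, all maps are $C^\infty$; we do not treat the estimates in finite smoothness that also appear there.

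\subsection{Long stable and unstable manifolds}

Let $g$ be a $C^\infty$ diffeomorphism of a closed Riemannian manifold $M$ of any dimension. At an Oseledets regular point $x$, write $T_xM=E^s(x)\oplus E^c(x)\oplus E^u(x)$ according to the sign of the Lyapunov exponents, which we count with multiplicity. Put
$$W^u(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log d(g^{-n}x,g^{-n}y)<0\Big\}.$$
The following sets are those of \cite{BLY}.

\begin{Definition}
For $0<\beta<1$, a regular point $x$ belongs to $L^u_\beta(g)$ if there is $W\subset W^u(x)$ with these properties:
\begin{itemize}
\item $\exp_x^{-1}W$ is the graph of a $C^\infty$, $\frac13$-Lipschitz map into $E^u(x)^\perp$, whose domain contains the ball of radius $\beta$ about $0$ in $E^u(x)$;
\item in the chart $\exp_x$, one has $\angle(T_yW,E^u(x))\le d(x,y)/\beta$ for all $y\in W$.
\end{itemize}
We put $L^s_\beta(g)=L^u_\beta(g^{-1})$.
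\end{Definition}

\begin{Definition}
For $\chi>0$ and $\ell\ge1$, the quasi-hyperbolic set $\cH^\chi_\ell(g)$ consists of the regular points $x$ such that $\sin\angle(E^s(x),E^u(x))\ge1/\ell$ and
$$\|Dg^{-n}|_{E^u(x)}\|\le\ell e^{-\chi n},\qquad \|Dg^{n}|_{E^s(x)}\|\le\ell e^{-\chi n}\qquad(n\ge0).$$
\end{Definition}

Throughout, $f$ is a $C^\infty$ diffeomorphism of $M$ with $h:=\htop(f)>0$. For $1>\alpha_1>\alpha_2>0$, set
$$\chi(\alpha_1,\alpha_2)=h\cdot\frac{\alpha_1-\alpha_2}{1-\alpha_2}.$$

\begin{theoremalph}[\cite{BLY}]\label{T:A}
Let $1>\alpha_1>\alpha_2>0$ and $0<\chi<\chi(\alpha_1,\alpha_2)$. There are $\beta,C>0$ and a $C^\infty$ neighborhood $\cU$ of $f$ with the following property. If $g\in\cU$ and $\mu$ is an ergodic measure of $g$ with exactly one positive exponent and $h_\mu(g)\ge\alpha_1h$, then
$$\mu\Big(L^u_\beta(g)\cap\big\{x:\|Dg^{-n}|_{E^u(x)}\|\le Ce^{-\chi n}\ \text{for all } n\ge0\big\}\Big)>\alpha_2.$$
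\end{theoremalph}

\begin{theoremalph}[\cite{BLY}]\label{T:B}
Let $1>\alpha_1>\alpha_2>\frac12$ and $0<\chi<\chi(\alpha_1,\alpha_2)$. There are $\beta,C>0$ and a $C^\infty$ neighborhood $\cU$ of $f$ with the following property. If $g\in\cU$ and $\mu$ is an ergodic measure of $g$ with exactly one positive and exactly one negative exponent and $h_\mu(g)\ge\alpha_1h$, then
$$\mu\big(L^u_\beta(g)\cap L^s_\beta(g)\cap\cH^\chi_C(g)\big)>2\alpha_2-1.$$
\end{theoremalph}

The other two theorems of \cite[Section 1.1]{BLY} are special cases of these.

\subsection{Surface diffeomorphisms}

On a surface, Theorem \ref{T:B} yields the effective SPR property. The Pesin sets $\PES^{\chi,\varepsilon}_\ell$, where $0<\varepsilon<\chi$, are recalled in Section \ref{S:pes}.

\begin{theoremalph}[\cite{BLY}]\label{T:C}
Let $M$ be a surface and $\chi=h/3$. There is $C_\chi>0$ such that, for every $0<\tau<\frac14$, one can find $\ell\ge1$ and a $C^\infty$ neighborhood $\cU$ of $f$ for which
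$$\mu\big(\PES^{\chi,\varepsilon}_\ell(g)\big)>1-\frac{C_\chi}{\varepsilon}\,\tau$$
whenever $0<\varepsilon<\chi$, $g\in\cU$, and $\mu$ is ergodic for $g$ with $h_\mu(g)>(1-\tau)h$.
\end{theoremalph}

\subsection{Three-dimensional vector fields}

Let $X$ be a $C^\infty$ vector field without singularities on a closed three-manifold, with flow $(\varphi^t)$. Its entropies are those of $\varphi^1$. The weak stable and unstable manifolds of a point are the flow saturations of its stable and unstable manifolds for $\varphi^1$.

Two ergodic hyperbolic measures $\mu_1,\mu_2$ are \emph{homoclinically related} if there are sets $A_i$ with $\mu_i(A_i)>0$ such that, for all $x_1\in A_1$ and $x_2\in A_2$, the weak unstable manifold of either point has a transverse intersection with the weak stable manifold of the other. This is an equivalence relation \cite[Proposition 10.1]{BCL}.

\begin{theoremalph}[\cite{BLY}]\label{T:D}
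Suppose that $h=\htop(X)>0$, and let $\chi=h/3$.
\begin{enumerate}
\item[(1)] For every $\tau>0$, the ergodic measures with $h_\mu(X)>(\frac12+\tau)h$ lie in finitely many homoclinic classes.
\item[(2)] There is $C_\chi>0$ such that, for every $0<\tau<\frac14$, one can find $\ell\ge1$ for which $\mu(\PES^{\chi,\varepsilon}_\ell(X))>1-C_\chi\tau/\varepsilon$ whenever $0<\varepsilon<\chi$ and $\mu$ is ergodic with $h_\mu(X)>(1-\tau)h$.
\end{enumerate}
\end{theoremalph}

Finiteness for measures of maximal entropy was first proved by Zang \cite{Zang}.

\section{Preliminaries}

We embed $M$ isometrically in some $\RR^D$, and take derivatives of curves in $\RR^D$. Put $R=2\max\{\|Df\|_{\sup},\|Df^{-1}\|_{\sup}\}$. We only consider diffeomorphisms $g$ so close to $f$ that $\|Dg^{\pm1}\|_{\sup}\le R$ and $g^{\pm1}$ are uniformly bounded in $C^2$.

\subsection{Pesin sets}\label{S:pes}

For $0<\varepsilon<\chi$ and $\ell\ge1$, let
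$$\PES^{\chi,\varepsilon}_\ell(g)=\big\{x:\ g^kx\in\cH^\chi_{\ell e^{\varepsilon|k|}}(g)\ \text{for all }k\in\mathbb Z\big\}.$$
For a vector field, $\cH^\chi_\ell(X)$ is the part of $\cH^\chi_\ell(\varphi^1)$ where $X$ makes an angle of sine at least $1/\ell$ with both $E^s$ and $E^u$. Then $\PES^{\chi,\varepsilon}_\ell(X)$ is defined by the same formula.\footnote{The blocks of \cite{BLY} require only the rate $\chi-\varepsilon$. They also require the nonzero exponents to lie outside $[-\chi,\chi]$, which holds for the measures in Theorems \ref{T:C} and \ref{T:D}(2) by Ruelle's inequality. For flows they require bounds along $X$, which are automatic once $\ell\ge\max|X|/\min|X|$. So our estimates imply the ones stated there.}

The next lemma is a version of \cite[Proposition 2.21]{BCS3}.

\begin{Lemma}\label{L:pes}
Let $a=\chi+2\log R$. Every $g$-invariant probability measure $\mu$ satisfies
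$$\mu\big(\PES^{\chi,\varepsilon}_\ell(g)\big)\ge1-\frac{4a}{\varepsilon}\big(1-\mu(\cH^\chi_\ell(g))\big).$$
The same holds with $X$ in place of $g$, where $R$ is defined from $f=\varphi^1$.
\end{Lemma}

\begin{proof}
One iterate changes the constant in a contraction estimate by a factor at most $Re^\chi$, and the sine of an angle by a factor at most $R^2$. Hence $g^{\pm1}\cH^\chi_{t}\subset\cH^\chi_{e^at}$ for all $t\ge1$.

Put $H=\cH^\chi_\ell$ and $\theta=\varepsilon/(2a)<1$. By the maximal ergodic inequality for $g$ and $g^{-1}$, every $x$ outside a set of measure at most $2(1-\mu(H))/\theta$ satisfies, for both signs,
$$\#\{0\le i<m:\ g^{\pm i}x\notin H\}\le\theta m\qquad(m\ge1).$$
Such a point lies in $H$. For $k\ge1$, let $j$ be the last time in $[0,k]$ with $g^jx\in H$. Then $k-j\le\theta(k+1)\le\varepsilon k/a$, so $g^kx\in\cH^\chi_{\ell e^{\varepsilon k}}$. Negative times are treated in the same way.
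\end{proof}

\subsection{Metric entropy and dimension}

We use two classical facts: the unstable manifold theorem \cite{Pes,Rue79}, and the Ledrappier--Young formula \cite[Part II, Theorem C$'$]{LY}. Both allow zero exponents.

\begin{Theorem}\label{T:LY}
Let $\mu$ be an ergodic measure of a $C^\infty$ diffeomorphism $g$ with exactly one positive exponent $\lambda$. For $\mu$-almost every $x$:
\begin{enumerate}
\item[(1)] $W^u(x)$ is an injectively immersed $C^\infty$ curve, and every smooth compact arc $\sigma$ in it satisfies $\sup|(g^{-n}\sigma)'|=O(e^{-\chi n})$ for each $\chi<\lambda$;
\item[(2)] the conditional measure $\mu_x$ for a measurable partition subordinate to $W^u$ satisfies
$$\lim_{\rho\to0}\frac{\log\mu_x(B^u(x,\rho))}{\log\rho}=\frac{h_\mu(g)}{\lambda},$$
where $B^u(x,\rho)$ is the ball in $W^u(x)$.
\end{enumerate}
\end{Theorem}

Let $\mu(Z)>0$. Some typical conditional measure gives positive mass to the part of $Z$ in some compact unstable arc. By the mass distribution principle, there is therefore a $C^\infty$ embedding $\sigma:[0,1]\to M$ as in (1) whose Hausdorff dimension estimate is
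\begin{equation}\label{E:dim}
\dim_H\sigma^{-1}(Z)\ge h_\mu(g)/\lambda.
\end{equation}
In particular $h_\mu(g)\le\lambda$.

\subsection{Reparametrization lemmas}\label{S:rep}

A \emph{curve} is a $C^\infty$ map $\gamma:[0,1]\to M$. Given an integer $r\ge2$, the \emph{size} of a smooth map $\gamma:[0,1]\to\RR^D$ is
$$\|\gamma\|=\max_{1\le s\le r}\ \sup|\gamma^{(s)}|.$$
Intervals are closed and have positive length. For $J=[t_0,t_1]\subset[0,1]$, write $\gamma_J(t)=\gamma(t_0+t|J|)$. Then $\|\gamma_J\|\le|J|\,\|\gamma\|$.

The first case of the following lemma is Yomdin's lemma \cite{Yom} for curves. The idea of applying polynomial approximation to the derivative is also used in \cite{Bur12}.

\begin{Lemma}\label{L:poly}
There is a constant $C_r$ with the following property. Let $\rho>0$, $T\ge1$ and $y\in\RR^D$, and let $\gamma$ be a curve with $\|\gamma\|\le T\rho$. Then each of the sets
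$$\{t:|\gamma(t)-y|\le\rho\},\qquad\{t:|\gamma'(t)|\le\rho\}$$
is covered by at most $C_rT^{1/r}$ intervals $J$ with $\|\gamma_J\|\le\rho$.
\end{Lemma}

\begin{proof}
After a translation, the set is $S=\{|\gamma^{(j)}|\le\rho\}$ with $j\in\{0,1\}$. Cut $[0,1]$ into $\lceil T^{1/r}\rceil\le2T^{1/r}$ equal intervals $I$. Then $|\gamma_I^{(r)}|\le\rho$ everywhere, and $|\gamma_I^{(j)}|\le\rho$ at the parameters corresponding to $S$. So it suffices to find a bounded number of intervals when $|\gamma^{(r)}|\le\rho$.

Let $P$ be the Taylor polynomial of $\gamma$ at $0$ of degree $r-1$. The derivatives of $\gamma-P$ of orders $0,\dots,r$ are at most $\rho$, so $S\subset\{|P^{(j)}|<3\rho\}$. The latter set has at most $2r$ components in $[0,1]$, because $|P^{(j)}|^2$ is a polynomial of degree at most $2r-2$.

If $J$ is the closure of a component, then $\sup|(P_J)^{(j)}|\le3\rho$. Differentiation is a bounded operator on polynomials of degree less than $r$, so $\|P_J\|\le c_r\rho$ for some integer $c_r$. Thus $\|\gamma_J\|\le(c_r+1)\rho$, and we finish by cutting $J$ into $c_r+1$ equal parts.
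\end{proof}

Call $t$ a \emph{$\kappa$-slow} parameter of $\gamma$ if
$$\min\{t,\ 1-t,\ |\gamma'(t)|\}\le\kappa.$$
Part (a) below is Yomdin's argument. Part (b) says that slow parameters cost almost nothing.

\begin{Lemma}\label{L:two}
Given $\delta>0$, there are integers $r\ge2$ and $q$ with $e^{q\delta}\ge10$, and numbers $\eta,\kappa\in(0,1)$, such that for every curve $\gamma$ with $\|\gamma\|\le\eta$:
\begin{enumerate}
\item[(a)] $[0,1]$ is covered by at most $e^{q(h+2\delta)}$ intervals $J$ with $\|f^q\gamma_J\|\le\eta$;
\item[(b)] the $\kappa$-slow parameters are covered by at most $e^{q\delta}$ such intervals.
\end{enumerate}
\end{Lemma}

\begin{proof}
Extend $f$ to a compactly supported $C^\infty$ map $F:\RR^D\to\RR^D$, and put $L=\|DF\|_{\sup}+1$. Choose $r$ with $L^{1/r}<e^\delta$, and then $p\ge1$ with
$$C_rL^{n/r}+2\le e^{n\delta}\qquad(n\ge p).$$
The derivative $(F\gamma)^{(s)}$ is the sum of $DF(\gamma)\gamma^{(s)}$ and terms containing at least two derivatives of $\gamma$. So there is $c=c(F,r)>0$ such that $\|f\gamma\|\le(L-1)\|\gamma\|+c\|\gamma\|^2$ when $\|\gamma\|\le1$. With $\eta_0=1/(c+1)$, induction gives
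\begin{equation}\label{E:grow}
\|f^n\gamma\|\le L^n\|\gamma\|\qquad\text{whenever }L^n\|\gamma\|\le\eta_0.
\end{equation}
Put $\eta=L^{-p}\eta_0$. By the definition of topological entropy, for large $m$ and $q=mp$ the manifold is covered by at most $e^{q(h+\delta)}$ sets
$$B(z)=\{x:\ |f^{ip}x-f^{ip}z|\le\eta\ \text{for }1\le i\le m\}.$$
Fix such an $m$ with $e^{q\delta}\ge10$, and put $\kappa=L^{-q}\eta$.

(a) We show, for $i=0,\dots,m$, that $\gamma^{-1}B(z)$ is covered by at most $e^{ip\delta}$ intervals $J$ with $\|f^{ip}\gamma_J\|\le\eta$. For $i=0$ take $J=[0,1]$. If $J$ occurs at stage $i<m$, then $\|f^{(i+1)p}\gamma_J\|\le L^p\eta$ by \eqref{E:grow}. Apply the first case of Lemma \ref{L:poly} to this curve, with $\rho=\eta$, $T=L^p$ and $y=f^{(i+1)p}z$. It replaces $J$ by at most $e^{p\delta}$ intervals of stage $i+1$. Now take $i=m$ and sum over the sets $B(z)$.

(b) Apply the second case of Lemma \ref{L:poly} to $\gamma$, with $\rho=\kappa$ and $T=L^q$, and add the intervals $[0,\kappa]$ and $[1-\kappa,1]$. This covers the slow parameters by at most $C_rL^{q/r}+2\le e^{q\delta}$ intervals with $\|\gamma_J\|\le\kappa$. By \eqref{E:grow}, they satisfy $\|f^q\gamma_J\|\le L^q\kappa=\eta$.
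\end{proof}

\section{Entropy and the measure of Pesin sets}

It is convenient to record length and backward contraction in one set.

\begin{Definition}\label{D:Lambda}
Let $\Lambda^\chi_\ell(g)$ be the set of points $c(0)$, where $c:[-1,1]\to M$ is a $C^\infty$ map with
$$|c'(0)|\ge1/\ell,\qquad\sup|c''|\le\ell,\qquad\sup|(g^{-n}c)'|\le\ell e^{-\chi n}\quad(n\ge0).$$
\end{Definition}

This set is a continuous image of a closed subset of $C^\infty([-1,1],M)$. It is therefore analytic, and measurable for every Borel probability measure. All the theorems follow from the next inequality, which is our version of \cite[Proposition 3.1]{BLY}.

\begin{Proposition}\label{P:key}
Let $0<\chi<h$ and $\alpha>0$. There are $\ell\ge1$ and a $C^\infty$ neighborhood $\cU$ of $f$ such that, for every $g\in\cU$ and every ergodic measure $\mu$ of $g$ with exactly one positive exponent,
$$h_\mu(g)\le\mu(\Lambda)\,h+(1-\mu(\Lambda))\,\chi+\alpha,\qquad\text{where }\Lambda=\Lambda^\chi_\ell(g).$$
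\end{Proposition}

We deduce Theorems \ref{T:A}--\ref{T:C} first, and prove the proposition in Section \ref{S:key}.

\subsection{Proof of Theorem \ref{T:A} and Theorem \ref{T:B}}

\begin{proof}[Proof of Theorem \ref{T:A}]
The condition $\chi<\chi(\alpha_1,\alpha_2)$ says that $\alpha_2h+(1-\alpha_2)\chi<\alpha_1h$; in particular $\chi<h$. Apply Proposition \ref{P:key} with $\alpha$ smaller than the difference of the two sides. For $g$ and $\mu$ as in the theorem, we get
\begin{equation}\label{E:mass}
\mu(\Lambda^\chi_\ell(g))>\alpha_2.
\end{equation}

Let $x=c(0)\in\Lambda^\chi_\ell(g)$ be regular, with $\dim E^u(x)=1$. The last condition in Definition \ref{D:Lambda} shows that $c$ lies in $W^u(x)$ and that $c'(0)$ spans $E^u(x)$. It then gives
\begin{equation}\label{E:contr}
\|Dg^{-n}|_{E^u(x)}\|\le\ell^2e^{-\chi n}\qquad(n\ge0).
\end{equation}

It remains to write $c$ as a graph. There are $s_0\in(0,1)$ and $B>0$, depending only on $\ell$ and $M$, such that $\exp_x^{-1}c$ is defined on $[-s_0,s_0]$ and has second derivative at most $B$ there. Decrease $s_0$ so that $Bs_0\le1/(4\ell)$. Write $\exp_x^{-1}c=(c_1,c_2)$ in $E^u(x)\oplus E^u(x)^\perp$, with $E^u(x)$ oriented by $c'(0)$. On $[-s_0,s_0]$ we have
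$$c_1'(s)\ge\frac3{4\ell},\qquad|c_2'(s)|\le B|s|\le\frac1{4\ell},\qquad d(x,c(s))\ge|c_1(s)|\ge\frac{3|s|}{4\ell}.$$
So this arc is a smooth graph over an interval containing the ball of radius $s_0/(2\ell)$. Its slope at $c(s)$ is at most $\min\{\frac13,\,2B\ell^2d(x,c(s))\}$. Hence $x\in L^u_\beta(g)$ for $\beta=\min\{s_0/(2\ell),\,1/(2B\ell^2)\}$.
\end{proof}

As in \cite{BLY}, the angle is bounded by comparing growth rates along a short piece of orbit.

\begin{Lemma}\label{L:angle}
Let $u\in T_xM$ be a unit vector and $E\subset T_xM$ a subspace. If $\|Dg^k|_E\|\le\frac12|Dg^ku|$ for some $k\ge1$, then $\sin\angle(u,E)\ge\frac12R^{-2k}$.
\end{Lemma}

\begin{proof}
Let $v$ be the orthogonal projection of $u$ to $E$. Then $|u-v|=\sin\angle(u,E)$ and
$R^k|u-v|\ge|Dg^ku|-|Dg^kv|\ge\frac12|Dg^ku|\ge\frac12R^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Inversion is continuous and preserves entropy. So we can choose $\ell$ and $\cU$ such that \eqref{E:mass} holds for both $g$ and $g^{-1}$. By invariance of $\mu$, for every $k\ge0$ the set
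\begin{equation}\label{E:Y}
Y_k=g^{-k}\big(\Lambda^\chi_\ell(g)\big)\cap\Lambda^\chi_\ell(g^{-1})
\end{equation}
has measure greater than $2\alpha_2-1$. Replacing $c$ by $g^{-k}c$ in Definition \ref{D:Lambda} shows that
$$Y_k\subset\Lambda^\chi_{\ell'}(g)\cap\Lambda^\chi_{\ell'}(g^{-1}),$$
where $\ell'$ depends only on $\ell$, $k$ and the $C^2$ bounds. By the preceding proof, almost every $x\in Y_k$ has long stable and unstable manifolds and satisfies both contraction estimates, with uniform constants.

Moreover, \eqref{E:contr} and its stable analogue give $|Dg^ku|\ge\ell^{-2}e^{\chi k}$ for a unit vector $u\in E^u(x)$, and $\|Dg^k|_{E^s(x)}\|\le\ell^2$. Fix $k$ with $e^{\chi k}\ge2\ell^4$. Then Lemma \ref{L:angle} bounds the angle from below.
\end{proof}

\subsection{Pesin sets of surface diffeomorphisms}

\begin{proof}[Proof of Theorem \ref{T:C}]
Take $\alpha_1=1-\tau$ and $\alpha_2=1-2\tau$, so that $\chi(\alpha_1,\alpha_2)=h/2>\chi$. By Ruelle's inequality \cite{Rue78} for $g$ and $g^{-1}$, an ergodic measure with positive entropy has one positive and one negative exponent. Theorem \ref{T:B} gives $\ell$ and $\cU$ with $\mu(\cH^\chi_\ell(g))>1-4\tau$. Lemma \ref{L:pes} concludes the proof, with $C_\chi=16(\chi+2\log R)$.
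\end{proof}

\subsection{Proof of Proposition \ref{P:key}}\label{S:key}

Take $r,q,\eta,\kappa$ from Lemma \ref{L:two} with $\delta=\alpha/3$. Choose $\cU$ so small that
\begin{equation}\label{E:pert}
\|g^q\gamma-f^q\gamma\|\le\eta\qquad\text{for all }g\in\cU\text{ and all curves with }\|\gamma\|\le1.
\end{equation}
Put $\ell=\max\{\kappa^{-2},(Re^\chi)^q\}$. Fix $g\in\cU$, and write $G=g^q$ and $\Lambda=\Lambda^\chi_\ell(g)$.

\subsubsection{Subdivision of admissible curves}

Call a curve $\gamma$ \emph{admissible} if
$$\|\gamma\|\le\eta\qquad\text{and}\qquad\sup|(G^{-m}\gamma)'|\le e^{-mq\chi}\quad(m\ge0).$$
Following \cite{BLY}, we preserve the backward contraction by using intervals of length at most $e^{-q\chi}$.

\begin{Claim}
For each admissible curve $\gamma$ there are families of intervals $\cJ_1(\gamma)$, covering $[0,1]$, and $\cJ_0(\gamma)$, covering $\{t:\gamma(t)\notin\Lambda\}$, such that
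$$\#\cJ_1(\gamma)\le\tfrac12e^{q(h+\alpha)},\qquad\#\cJ_0(\gamma)\le\tfrac12e^{q(\chi+\alpha)},$$
and $G\gamma_J$ is admissible for every $J$ in either family.
\end{Claim}

\begin{proof}
Suppose that $t$ is not $\kappa$-slow. Then $c(s)=\gamma(t+\kappa s)$ is defined on $[-1,1]$, with $|c'(0)|\ge\kappa^2$ and $|c''|\le1$. For $n=mq+j$ with $0\le j<q$, we have
$$|(g^{-n}c)'|\le R^je^{-mq\chi}\le\ell e^{-\chi n}.$$
So $\gamma(t)\in\Lambda$. Thus the intervals of Lemma \ref{L:two}(b) cover $\{t:\gamma(t)\notin\Lambda\}$.

Take either covering of Lemma \ref{L:two}, and let $N$ be its cardinality. By \eqref{E:pert}, its intervals $I$ satisfy $\|G\gamma_I\|\le2\eta$. Cut $[0,1]$ at their endpoints, at their midpoints, and at the multiples of $e^{-q\chi}$. Keep the pieces contained in some $I$. These pieces cover the same set, and there are at most $3N+e^{q\chi}+1$ of them. This number is at most $5e^{q(h+2\delta)}$ in case (a) and $5e^{q(\chi+\delta)}$ in case (b). As $e^{q\delta}\ge10$ and $\alpha=3\delta$, the stated bounds follow.

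Each piece $J$ lies in one half of some $I$, so $\|G\gamma_J\|\le\eta<1$. Since $|J|\le e^{-q\chi}$, for $m\ge1$ we also have
$$\sup|(G^{-m}G\gamma_J)'|\le|J|\,e^{-(m-1)q\chi}\le e^{-mq\chi}.$$
Hence $G\gamma_J$ is admissible.
\end{proof}

\subsubsection{End of the proof}

Let $\mu$ be as in the proposition, with positive exponent $\lambda$. We may assume that $h_\mu(g)>\chi$, so that $\lambda>\chi$. By Birkhoff's theorem for $G$, the frequency
$$\lim_{n\to\infty}\tfrac1n\#\{0\le i<n:\ G^ix\in\Lambda\}$$
exists almost everywhere and has integral $\mu(\Lambda)$. Let $Z$ be the set of regular points whose only positive exponent is $\lambda$ and whose frequency is at most $\mu(\Lambda)$. Then $\mu(Z)>0$.

Choose $\sigma$ satisfying \eqref{E:dim}. By Theorem \ref{T:LY}(1), $\sigma_J$ is admissible for all sufficiently short $J$. Cutting $\sigma$ into finitely many pieces and keeping one that satisfies \eqref{E:dim}, we may assume that $\sigma$ is admissible.

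For each word $w\in\{0,1\}^n$ we define a family $\cI_w$ of intervals $I$ such that $G^n\sigma_I$ is admissible. The empty word gets the single interval $[0,1]$. The family $\cI_{wi}$ is obtained by taking, for each $I\in\cI_w$, the images of the members of $\cJ_i(G^n\sigma_I)$ under the increasing affine bijection $[0,1]\to I$. The Claim gives:
\begin{enumerate}
\item[(i)] if $w$ contains $k$ ones, then $\#\cI_w\le2^{-n}e^{q(kh+(n-k)\chi+n\alpha)}$;
\item[(ii)] every $t$ lies in some $I\in\cI_w$, where $w=\big(\mathbf 1_\Lambda(G^i\sigma(t))\big)_{0\le i<n}$;
\item[(iii)] if $t\in I\in\cI_w$, then $|I|\cdot|(G^n\sigma)'(t)|\le1$.
\end{enumerate}

Put $A=\mu(\Lambda)h+(1-\mu(\Lambda))\chi+\alpha$, and let $0<\varepsilon<\lambda$. Let $\mathcal C_n$ consist of the intervals of length at most $e^{-nq(\lambda-\varepsilon)}$ that belong to some $\cI_w$, where $w\in\{0,1\}^n$ has at most $n(\mu(\Lambda)+\varepsilon)$ ones. There are at most $2^n$ such words, so (i) gives
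$$\#\mathcal C_n\le e^{nq(A+\varepsilon h)}.$$

Suppose that $\sigma(t)\in Z$. The nonzero vector $\sigma'(t)$ is exponentially contracted in the past, so it spans $E^u(\sigma(t))$. Hence $\frac1n\log|(G^n\sigma)'(t)|\to q\lambda$. By (ii), (iii) and the definition of $Z$, the point $t$ is covered by $\mathcal C_n$ for all large $n$.

For $d>(A+\varepsilon h)/(\lambda-\varepsilon)$, the series $\sum_n\sum_{I\in\mathcal C_n}|I|^d$ converges. Its tails bound the $d$-dimensional Hausdorff measure of $\sigma^{-1}(Z)$, which is therefore zero. Letting $\varepsilon\to0$ and using \eqref{E:dim}, we obtain
$$\frac{h_\mu(g)}{\lambda}\le\dim_H\sigma^{-1}(Z)\le\frac A\lambda.$$
This proves Proposition \ref{P:key}.\qed

\section{Proof of Theorem \ref{T:D}: three-dimensional vector fields}

Let $g=f=\varphi^1$. Fix $1>\alpha_1>\alpha_2>\frac12$ and any $0<\chi<\chi(\alpha_1,\alpha_2)$. Let $\mu$ be ergodic for the flow, with $h_\mu(X)\ge\alpha_1h$. The entropy of the $f$-ergodic component through $x$ is a flow-invariant function of $x$, so it equals $h_\mu(X)$ almost everywhere. By Ruelle's inequality, almost every component has one positive and one negative exponent, and $E^c=\RR X$. Integrating \eqref{E:mass} for $f$ and $f^{-1}$ over the components shows that the sets \eqref{E:Y} satisfy $\mu(Y_k)>2\alpha_2-1$.

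We now bound the angles, considering only regular points with a splitting of this type. Put $K=\max|X|/\min|X|$. Then $K^{-1}\le\|Df^n|_{E^c}\|\le K$ for all $n$. On $\Lambda^\chi_\ell(f^{-1})$, Lemma \ref{L:angle} with $u\in E^c$ and $E=E^s$ bounds $\angle(E^c,E^s)$ from below. So on this set $\|Df^n|_{E^c\oplus E^s}\|\le K'$ for all $n\ge0$, with a uniform constant $K'$. Fix $k$ with $\ell^{-2}e^{\chi k}\ge2K'$. On $Y_k$, the same lemma bounds $\angle(E^u,E^c\oplus E^s)$ from below. Thus the three directions are uniformly linearly independent on $Y_k$, and $\mu(\cH^\chi_C(X))>2\alpha_2-1$ for a constant $C$ independent of $\mu$.

\begin{proof}[Proof of (1)]
We may assume that $\tau<\frac12$. Take $\alpha_1=\frac12+\tau$ and $\alpha_2=\frac12+\frac\tau2$. Consider the pairs $(c^u,c^s)$ satisfying Definition \ref{D:Lambda} for $f$ and $f^{-1}$ respectively, with the constant $\ell'$ from the proof of Theorem \ref{T:B}, and based at a common point $x\in Y_k$ of the above type. By the Arzel\`a--Ascoli theorem, their closure in the $C^1$ topology is compact.

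For every pair in this closure, the vectors $(c^u)'(0)$, $(c^s)'(0)$ and $X(x)$ are linearly independent. So the surfaces swept out by $c^u$ and $c^s$ under the flow cross transversally at $x$. A transverse crossing persists under $C^1$-small changes of the two curves. Hence the closure has a finite open cover $V_1,\dots,V_N$ such that, for any two pairs in the same $V_i$, the unstable surface of either pair crosses the stable surface of the other transversally.

Let $A_i$ be the analytic set of base points of our pairs that lie in $V_i$. Each measure under consideration gives positive mass to some $A_i$. Two measures giving positive mass to the same $A_i$ are homoclinically related. So there are at most $N$ classes.
\end{proof}

\begin{proof}[Proof of (2)]
Take $\alpha_1=1-\tau$, $\alpha_2=1-2\tau$ and $\chi=h/3$. Then $\mu(\cH^\chi_C(X))>1-4\tau$, and Lemma \ref{L:pes} gives the result with $\ell=C$ and $C_\chi=16(\chi+2\log R)$.
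\end{proof}

\end{document}
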